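# Two servers are not a curator: Interactive differential privacy without an honest majority

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-server model of differential privacy, users rely on several servers not to collude. Cheu and Yan [ITCS '23] showed that matching a trusted curator in this model requires interaction or computational assumptions, leaving open whether interaction alone is enough. We show that it is not. Suppose that privacy must hold against an unbounded coalition of half the servers and the other users. Then, regardless of rounds and communication, selection among $d$ candidates needs $\Omega(\sqrt d/(\alpha\varepsilon))$ users, and learning parities on $c$ bits needs $\Omega(2^{c/2}/(\alpha\varepsilon))$ users. Both bounds are nearly tight and exponentially larger than what a curator needs. They persist when only slightly more than half the users collude. We further show that such protocols can be simulated on i.i.d. data in the local model, with polynomial overhead. Finally, a computationally private protocol that comes close to the curator on either task implies (infinitely-often) oblivious transfer. The proofs decompose an arbitrary protocol into a chain of systems resembling the hybrid model, in which a curator works alongside local agents.

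## 1 Introduction

Differential privacy [DMNS06] is most accurate when a trusted curator holds the data. The local model removes this trust, at a price that can be exponential. For example, a curator learns parities on $c$ bits from $O(c)$ examples, while local protocols are tied to statistical queries, of which exponentially many are needed [KLNRS11].

A natural compromise is to divide the trust among several *servers*, as in the Prio system [CB17]. Steinke [Ste20] proposed the study of this model for differential privacy. A user should be protected even if some of the servers pool their information with the other users. When a majority of the servers is honest, secure computation emulates the curator unconditionally [BGW88]. The most basic case, two servers either of which may be corrupt, has no honest majority. Sums can still be computed unconditionally, but the general emulation of a curator uses oblivious transfer [GMW87].

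Is cryptography needed here? Cheu and Yan [CY23] separated *non-interactive* multi-server protocols exponentially from the curator model. They concluded that closing the gap takes interaction, computational privacy, or both. Their work builds on the lower bounds of Cheu and Ullman [CU21] for pan-private algorithms and one-round robust shuffle protocols. These arguments need information to flow in one direction.

Nearby results show that such a restriction can be decisive. With an honest majority, two rounds of shuffling emulate any curator [BHNS20], and without collusion one round does [BEGI25]. Selection through particular federated interfaces was studied recently in [AFN+26]. To our knowledge, no lower bound beyond the curator's was known for selection or learning by general interactive multi-server protocols.

The usual way to prove impossibility without an honest majority is to split the parties in two and invoke a two-party bound [CK91]. Two-party differential privacy does have limitations [MMP+10], and overcoming some of them requires oblivious transfer [GKM+16, HMS+25]. Those results concern functions, such as the inner product, that couple the data of the two sides. They say nothing about a statistical task, since either side can solve the task as a curator on its own half of the sample.

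### 1.1 This work: The limits of non-colluding servers

We consider $n$ users and $k$ servers. Every two parties share a private channel, and interaction is unrestricted. The adversary is semi-honest and controls up to $s$ servers and $t$ users. If $s<k/2$ or $t<n/2$, the curator can be emulated. Our results are for $s\ge k/2$.

**Selection and parity.** Let $\delta\le 1/(24n)$, and let $t=n-1$ or $t\ge(1/2+12\alpha)n$. Selection with error $\alpha$ then needs $\Omega(\sqrt d/(\alpha\varepsilon))$ users, and learning parities with error $\alpha$ needs $\Omega(2^{c/2}/(\alpha\varepsilon))$ users. For a constant number of servers, adding noise to a secure sum is therefore optimal up to logarithmic factors among *all* protocols. This answers the question left by [CY23]. See Section 4.

**All statistical tasks.** For $t=n-1$, the output distribution of any protocol on i.i.d. data from a domain $X$ can be approximated using $\mathrm{poly}(n,\log|X|)$ statistical queries. Up to polynomial factors, unconditionally private servers can thus learn exactly what the local model can. See Section 5.

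**Oblivious transfer is necessary.** A computationally private protocol for selection with $d^{o(1)}$ users, or for parity with $2^{o(c)}$ users, implies oblivious transfer for infinitely many values of the security parameter. Since oblivious transfer also suffices, this identifies the assumption behind curator-level accuracy, up to the infinitely-often qualification. See Section 6.

**Relation to the hybrid model.** Our argument has a parallel in the study by Beimel, Korolova, Nissim, Sheffet and Stemmer [BKNSS20] of the hybrid model of [AKZ+17], in which a curator and local agents interact with a referee. They found that the two kinds of parties can achieve together what neither achieves alone. For instance, the curator can learn a hidden parity and direct the agents accordingly. They also showed that there is little such synergy in testing between two distributions. Their proof considers a *mixed execution*, in which the curator samples from one distribution and the agents from the other.

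Our decomposition of a multi-server protocol resembles a hybrid protocol. Arrange the users in a line between two groups of servers, and single out user $i$. Everything to her left is a curator, she is a local agent, and everything to her right is the referee. Synergy is exactly what obstructs the earlier lower bounds: the curator has enough samples to know the hidden parity, and interaction lets it ask user $i$ about that parity.

Comparing the mixed executions shows that the curator cannot do so without first giving itself away. The advantage of the whole system is at most the advantage of the curator alone, plus two terms that each involve one local randomizer. We then absorb user $i$ into the curator and repeat. The testing theorem of [BKNSS20] loses a constant factor and forbids direct communication between the curator and the agents. The inequality we prove has neither restriction, so it can be applied $n$ times.

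Our ingredients have the following origins. The product structure of transcripts is the basis of cut-and-paste arguments [BJKS04], which were used for distributed estimation on a public blackboard in [BGM+16]. Changing one user at a time, and diluting the sample to accommodate coalitions, follow [BCJM21, CU21]. Section 5 uses Feldman's multiplicative-weights method [Fel17]. Section 6 adapts the completeness of the AND function [KKMO00] and uses Wullschleger's amplification theorem [Wul07].

### 1.2 Discussion and future work

**The collusion threshold.** Our lower bounds leave a window between $t=n/2$ and $t=(1/2+O(\alpha))n$. We do not determine what happens inside it.

**The computational result.** Theorem 6.6 keeps the task fixed while the security parameter grows. It applies to protocols with at most $d^{\rho}$ users, for a small absolute constant $\rho>0$. We do not know whether every protocol with $o(\sqrt d)$ users implies oblivious transfer, or whether "infinitely often" can be removed.

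## 2 Preliminaries

We write $\mathrm{TV}$ for total variation distance and $y_+$ for $\max(y,0)$. For a function $\phi$ and a distribution $P$, let $\phi(P)=\mathbb E_{x\sim P}\,\phi(x)$. Two distributions are *$(\varepsilon,\delta)$-close* if the probability of any event under either one is at most $e^\varepsilon$ times its probability under the other, plus $\delta$. Throughout, $0<\varepsilon\le1$ and the data domain $X$ is finite.

### 2.1 The multi-server model

The parties are $n$ users, each holding one element of $X$, and $k\ge1$ servers, which have no input. One server, the *referee*, produces the output.

The parties have independent private coins. In every round each party may send a private message to every other party. The number of rounds is any finite number, and coins and messages range over countable sets. Broadcast and public randomness are special cases, as a party can send the same string to everyone.

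The *view* of a set $T$ of parties consists of their inputs, their coins and the messages they receive. It determines the view of every subset of $T$.

**Definition 2.1.** A protocol is *$(\varepsilon,\delta)$-private against $(s,t)$-coalitions* if the following holds for every set $T$ of at most $s$ servers and at most $t$ users. On any two input vectors that differ only in the input of one user outside $T$, the views of $T$ are $(\varepsilon,\delta)$-close.

All parties follow the protocol, which only strengthens our lower bounds. The case $k=s=1$ describes users who compute among themselves and report to an untrusted referee.

An *$(\varepsilon,\delta)$-local randomizer* is a randomized map $G$ on $X$ such that $G(x)$ and $G(x')$ are $(\varepsilon,\delta)$-close for all $x,x'$. We write $G(P)$ for its output distribution on $x\sim P$.

### 2.2 Statistical tasks

A *task* specifies a family of distributions on $X$ and, for each of them, which members of a finite output set are *valid*. A protocol *solves* the task if, whenever the inputs are i.i.d. from a distribution in the family, its output is valid with probability at least $2/3$. Let $0<\alpha\le1/4$.

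**Definition 2.2 (Selection).** Here $X=\{-1,1\}^d$. For a distribution with mean $\mu$, an index $v\in[d]$ is valid if $\mu_v\ge\max_j\mu_j-\alpha$.

**Definition 2.3 (Parity learning).** Here $X=\{0,1\}^c\times\{0,1\}$. A sample is $(x,\langle v,x\rangle \bmod 2)$, where $v\in\{0,1\}^c$ and the distribution of $x$ are arbitrary. A hypothesis $h:\{0,1\}^c\to\{0,1\}$ is valid if it mislabels a fresh sample with probability at most $\alpha$.

### 2.3 Known protocols

We use the following results only for comparison with our lower bounds.

**Fact 2.4** ([MT07, KLNRS11, BGW88]). An $(\varepsilon,0)$-private curator solves selection with $O\big(\frac{\log d}{\alpha^2}+\frac{\log d}{\alpha\varepsilon}\big)$ samples, and parity learning with $O\big(\frac{c}{\alpha\varepsilon}\big)$ samples. The same bounds are achievable against $(s,t)$-coalitions if $s<k/2$ or $t<n/2$.

**Fact 2.5** (Noisy secure sums; see [DKM+06, CKS20, Ste20]). Let $k\ge2$ be constant and $0<\delta\le1/2$. Selection can be solved with $(\varepsilon,\delta)$-privacy against $(k-1,n-1)$-coalitions using
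$$n=O\left(\frac{\sqrt{d\log d\,\log(1/\delta)}}{\alpha\varepsilon}+\frac{\log d}{\alpha^2}\right)$$
users. The same holds for parity learning with $d=2^c$.

In the protocol behind Fact 2.5, the users share their vectors additively among the servers. Each server adds discrete Gaussian noise to the sum of its shares and sends the result to the referee.

## 3 A curator, a local agent and a referee

In this section we show that whatever a protocol can distinguish from a reference distribution is also distinguished by one of a few fixed local randomizers.

We begin with two parties. Alice holds a bit $a$, Bob holds a bit $b$, and their coins are independent. Let $A_{ab}$ and $B_{ab}$ be the distributions of their views.

**Lemma 3.1 (Mixed executions).** In every two-party protocol,
$$\mathrm{TV}(B_{11},B_{01})\le \mathrm{TV}(B_{10},B_{00})+\mathrm{TV}(A_{01},A_{00}).$$

*Proof.* The transcript equals $\pi$ exactly when two events occur: Alice, when fed Bob's messages in $\pi$, sends her messages in $\pi$; and likewise for Bob. The first event depends only on Alice's input and coins, and the second only on Bob's. Hence the probability of $\pi$ has the form $p_{ab}(\pi)=f_a(\pi)g_b(\pi)$ with $f_a,g_b\ge0$.

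For the same reason, the distribution of Bob's view given $b$ and $\pi$ does not depend on $a$. As his view determines $\pi$, we get $\mathrm{TV}(B_{1b},B_{0b})=\mathrm{TV}(p_{1b},p_{0b})$. Similarly, $\mathrm{TV}(A_{01},A_{00})=\mathrm{TV}(p_{01},p_{00})$.

Using $g_1\le g_0+(g_1-g_0)_+$ and $(f_0-f_1)_+\le f_0$, we obtain
$$\mathrm{TV}(p_{11},p_{01})=\sum_\pi (f_0-f_1)_+\,g_1\le\sum_\pi (f_0-f_1)_+\,g_0+\sum_\pi f_0\,(g_1-g_0)_+ .$$
The two sums on the right are $\mathrm{TV}(p_{10},p_{00})$ and $\mathrm{TV}(p_{01},p_{00})$. ∎

**Arranging the parties in a line.** Fix a protocol that is $(\varepsilon,\delta)$-private against $(s,t)$-coalitions, where $s\ge k/2$. Call a set $J=\{u_1,\dots,u_r\}$ of users *small* if $r\le 2t+2-n$. When $t=n-1$, every set is small.

Given a small $J$, divide the servers as evenly as possible between a left group and a right group, with the referee on the right. Do the same with the users outside $J$. For $0\le i\le r$, let $L_i$ consist of the left group and $u_1,\dots,u_i$, and let $R_i$ consist of all other parties.

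For $1\le i\le r$, the parties are now partitioned into a curator $L_{i-1}$, a local agent $u_i$, and a referee's side $R_i$. Each of $L_{i-1}$ and $R_i$ has at most $\lceil k/2\rceil\le s$ servers. The number of users in each is at most
$$\lceil (n-r)/2\rceil+r-1=\lceil (n+r)/2\rceil-1\le t .$$
So $u_i$ is protected against each of these two coalitions, though not necessarily against their union.

Fix the inputs $z$ of the users outside $J$. Let $\mathrm{Out}(P)$ be the output distribution when the users in $J$ draw their inputs independently from $P$.

**Lemma 3.2.** For every small $J$, every $z$ and every distribution $Q$, there are $(\varepsilon,\delta)$-local randomizers $G_1,\dots,G_{2r}$ such that, for all distributions $P$,
$$\mathrm{TV}(\mathrm{Out}(P),\mathrm{Out}(Q))\le\sum_{j=1}^{2r}\mathrm{TV}(G_j(P),G_j(Q)).$$

*Proof.* Run the protocol with input $x$ for $u_i$ and independent samples from $Q$ for the rest of $J$. Let $G_{2i-1}(x)$ be the view of $L_{i-1}$, and let $G_{2i}(x)$ be the view of $R_i$. Definition 2.1 applies for every fixing of the other inputs, and closeness is preserved by averaging over them. So these maps are local randomizers. They do not depend on $P$.

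Put $e_j=\mathrm{TV}(G_j(P),G_j(Q))$. For $S\subseteq J$, let $V_i[S]$ be the distribution of the view of $R_i$ when the users in $S$ sample from $P$ and those in $J\setminus S$ sample from $Q$. Let $J_i=\{u_1,\dots,u_i\}$ and
$$\Delta_i=\mathrm{TV}(V_i[J_i],V_i[\emptyset]).$$
Clearly $\Delta_0=0$.

Consider the following two-party protocol. Alice simulates $L_{i-1}$ and Bob simulates $R_{i-1}$, and they exchange the messages that pass between these two sets. Alice draws the inputs of $J_{i-1}$ from $P$ if $a=1$ and from $Q$ if $a=0$. Bob draws the input of $u_i$ from $P$ if $b=1$ and from $Q$ if $b=0$. He always draws the inputs of $u_{i+1},\dots,u_r$ from $Q$. We regard the sampled inputs as part of the coins of the party that drew them. Lemma 3.1 gives
$$\mathrm{TV}(V_{i-1}[J_i],V_{i-1}[\{u_i\}])\le\Delta_{i-1}+e_{2i-1}.$$

Since $R_i\subseteq R_{i-1}$, the same bound holds with $V_i$ in place of $V_{i-1}$ on the left. Moreover, $\mathrm{TV}(V_i[\{u_i\}],V_i[\emptyset])=e_{2i}$. By the triangle inequality,
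$$\Delta_i\le\Delta_{i-1}+e_{2i-1}+e_{2i}.$$
Summing over $i$ bounds $\Delta_r$. The lemma follows because the referee belongs to $R_r$. ∎

The next lemma is a form of the connection between local randomizers and statistical queries [KLNRS11].

**Lemma 3.3.** For every $(\varepsilon,\delta)$-local randomizer $G$ and distribution $Q$, there is a distribution $\Phi$ over functions $\phi:X\to[0,1]$ such that, for all $P$,
$$\mathrm{TV}(G(P),G(Q))\le 1.2\,\varepsilon\,\mathbb E_{\phi\sim\Phi}|\phi(P)-\phi(Q)|+2\delta .$$

*Proof.* Let $g_x(y)=\Pr[G(x)=y]$ and $g_Q=\mathbb E_{x\sim Q}\,g_x$. By averaging, $g_x$ and $g_Q$ are $(\varepsilon,\delta)$-close.

Let $\tilde g_x(y)$ be the point of $[e^{-\varepsilon}g_Q(y),\,e^{\varepsilon}g_Q(y)]$ nearest to $g_x(y)$. Apply closeness to the set of $y$ for which $g_x(y)$ lies above this interval, and to the set for which it lies below. This gives $\sum_y|g_x(y)-\tilde g_x(y)|\le2\delta$ for every $x$.

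We can write $\tilde g_x(y)=g_Q(y)\,\big(e^{-\varepsilon}+2\sinh(\varepsilon)\,\phi_y(x)\big)$ with $\phi_y(x)\in[0,1]$. Therefore
$$\mathrm{TV}(G(P),G(Q))\le 2\delta+\frac12\sum_y\big|\mathbb E_{x\sim P}\,\tilde g_x(y)-\mathbb E_{x\sim Q}\,\tilde g_x(y)\big| =2\delta+\sinh(\varepsilon)\,\mathbb E_{y\sim g_Q}|\phi_y(P)-\phi_y(Q)|.$$
Take $\Phi$ to be the distribution of $\phi_y$, and use $\sinh\varepsilon\le1.2\varepsilon$. ∎

Applying Lemma 3.3 to each randomizer of Lemma 3.2, and mixing the $2r$ resulting distributions uniformly, proves the main result of this section.

**Theorem 3.4.** Let a protocol be $(\varepsilon,\delta)$-private against $(s,t)$-coalitions, with $s\ge k/2$. For every small $J$, every $z$ and every $Q$, there is a distribution $\Phi_Q$ over functions $\phi:X\to[0,1]$ such that, for all $P$,
$$\mathrm{TV}(\mathrm{Out}(P),\mathrm{Out}(Q))\le 2.4\,\varepsilon|J|\cdot\mathbb E_{\phi\sim\Phi_Q}|\phi(P)-\phi(Q)|+4\delta|J| .$$

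## 4 Selection and parity learning

Both tasks require finding one of many orthogonal signals planted in the data. We isolate this property, as it will be used again in Section 6. Let $U$ be the uniform distribution on $X$.

**Definition 4.1 (Planted tasks).** Let $\chi_1,\dots,\chi_D:X\to\{-1,1\}$ have mean zero and be pairwise orthogonal under $U$. Define distributions $P_v(x)=(1+\chi_v(x))\,U(x)$. For $0<p\le1$, a task is *$(D,p)$-planted* if there are such functions and a distribution $Z$ for which:

1. the $D$ distributions $(1-p)Z+pP_v$ belong to the family of the task;
2. no output is valid for more than $D/6$ of them.

We call an output *valid for $v$* if it is valid for the $v$-th of these distributions.

**Claim 4.2.** Selection is $(D,2\alpha)$-planted for every $6\le D\le d$. For $c\ge5$, parity learning is $(2^c,4\alpha)$-planted.

*Proof.* For selection, take $\chi_v(x)=x_v$ and $Z=U$. Under the $v$-th distribution, coordinate $v$ has mean $2\alpha$ and the others have mean $0$. So only $v$ is valid.

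For parity, take $\chi_v(x,y)=(-1)^{\langle v,x\rangle+y}$. Then $P_v$ is a uniform example labeled by the parity $v$. Let $Z$ be the point mass on $(0^c,0)$, which is consistent with every parity. If $h$ is valid for $v$, its error on uniform examples is at most $1/4$. The Fourier coefficient of $(-1)^h$ at $v$ is then at least $1/2$. By Parseval's identity, this holds for at most $4\le2^c/6$ values of $v$. ∎

From now on $v$ is uniform in $[D]$, and
$$\eta=\varepsilon/\sqrt D+2\delta .$$

**Claim 4.3.** Every $(\varepsilon,\delta)$-local randomizer $G$ satisfies $\mathbb E_v\,\mathrm{TV}(G(P_v),G(U))\le\eta$.

*Proof.* For $\phi:X\to[0,1]$ we have $\phi(P_v)-\phi(U)=\mathbb E_U[(\phi-\tfrac12)\chi_v]$. By Bessel's inequality, the squares of these $D$ numbers sum to at most $1/4$. Hence $\mathbb E_v|\phi(P_v)-\phi(U)|\le1/(2\sqrt D)$. Now apply Lemma 3.3 with $Q=U$. ∎

For a set $J$ of users and inputs $z$ of the remaining users, define
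$$\mathrm{adv}(J,z)=\Pr[\text{output is valid for }v\mid J\text{ samples from }P_v]-\Pr[\text{output is valid for }v\mid J\text{ samples from }U].$$
Both probabilities include the choice of $v$.

**Claim 4.4.** Suppose that a protocol solves a $(D,p)$-planted task and that $t\ge\min\{n-1,(1/2+3p)n\}$. Put each user in $J$ independently with probability $p$, and draw the entries of $z$ independently from $Z$. Then
$$\mathbb E\big[\mathrm{adv}(J,z)\cdot\mathbf 1\{J\text{ is small}\}\big]\ge1/3 .$$

*Proof.* In the first experiment defining $\mathrm{adv}$, averaged over $J$ and $z$, the inputs are i.i.d. from $(1-p)Z+pP_v$. So the output is valid for $v$ with probability at least $2/3$. In the second experiment the output is independent of $v$, so this probability is at most $1/6$. Thus $\mathbb E[\mathrm{adv}]\ge1/2$.

If $t\ge n-1$, every $J$ is small. Otherwise $2t+2-n>6pn$, and by Markov's inequality $J$ is small with probability at least $5/6$. The claim follows since $\mathrm{adv}\le1$. ∎

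We can now state the lower bounds, which should be compared with Facts 2.4 and 2.5.

**Theorem 4.5.** Let a protocol, with any number of rounds, be $(\varepsilon,\delta)$-private against $(s,t)$-coalitions, where
$$s\ge k/2,\qquad t\ge\min\{n-1,\ (1/2+12\alpha)n\},\qquad \delta\le\frac1{24n}.$$

1. If it solves selection with $d\ge6$, then $n\ge\dfrac{\sqrt d}{24\,\alpha\varepsilon}$.
2. If it solves parity learning with $c\ge5$, then $n\ge\dfrac{2^{c/2}}{48\,\alpha\varepsilon}$.

*Proof.* Consider a $(D,p)$-planted task with $p\le4\alpha$. For a small $J$, apply Lemma 3.2 with $Q=U$. Its randomizers do not depend on $v$, so Claim 4.3 gives $\mathrm{adv}(J,z)\le2|J|\eta$. By Claim 4.4,
$$\frac13\le2pn\eta=\frac{2pn\varepsilon}{\sqrt D}+4pn\delta\le\frac{2pn\varepsilon}{\sqrt D}+\frac16 .$$
Hence $n\ge\sqrt D/(12p\varepsilon)$. Both items now follow from Claim 4.2. ∎

## 5 Simulating the servers in the local model

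We next show that the limitation extends to every statistical task. A *statistical query* with tolerance $\tau$ is a function $\phi:X\to[0,1]$, answered by an arbitrary number within $\tau$ of $\phi(P)$.

Theorem 3.4 supplies queries that test whether a guess $Q$ is as good as $P$ for the purposes of the protocol. Following [Fel17], we use each failed test to improve the guess.

**Theorem 5.1.** Let a protocol be $(\varepsilon,\delta)$-private against $(s,n-1)$-coalitions, with $s\ge k/2$. For $0<\beta<1$, set
$$\tau=\frac{\beta}{5n},\qquad H=\left\lfloor\frac{8\ln|X|}{\tau^2}\right\rfloor+1,\qquad m=\left\lceil\frac2\tau\ln\frac{2H}\beta\right\rceil .$$
There is an algorithm that makes at most $Hm$ statistical queries with tolerance $\tau/8$ and has the following property. For every $P$, its output is within total variation distance $\beta+4n\delta$ of the protocol's output on i.i.d. inputs from $P$.

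*Proof.* We use Theorem 3.4 with $J$ the set of all users. The algorithm starts with $Q=U$ and repeats the following phase.

- Draw $m$ functions independently from $\Phi_Q$ and query them.
- If some answer differs from the corresponding $\phi(Q)$ by at least $3\tau/8$, let $\sigma\in\{-1,1\}$ be the sign of the answer minus $\phi(Q)$. Replace $Q$ by the distribution proportional to $Q(x)e^{\tau\sigma\phi(x)}$ and begin a new phase.
- Otherwise, run the protocol on $n$ independent samples from $Q$ and return its output.

At an update we have $\sigma(\phi(P)-\phi(Q))\ge\tau/4$. By Hoeffding's lemma, the update changes $\mathrm{KL}(P\|Q)$ by
$$-\tau\sigma\phi(P)+\ln\mathbb E_Q\,e^{\tau\sigma\phi}\le-\tau\sigma\big(\phi(P)-\phi(Q)\big)+\tau^2/8\le-\tau^2/8 .$$
The divergence starts at no more than $\ln|X|$ and is nonnegative, so there are at most $H$ phases.

Call $Q$ *bad* if $\mathbb E_{\phi\sim\Phi_Q}|\phi(P)-\phi(Q)|>\tau$. For a bad $Q$, a random $\phi$ satisfies $|\phi(P)-\phi(Q)|>\tau/2$ with probability at least $\tau/2$, and any such $\phi$ forces an update. The algorithm therefore stops at a bad $Q$ with probability at most $H(1-\tau/2)^m\le\beta/2$.

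If it stops at a $Q$ that is not bad, Theorem 3.4 gives
$$\mathrm{TV}(\mathrm{Out}(P),\mathrm{Out}(Q))\le2.4n\tau+4n\delta\le\beta/2+4n\delta .$$
Adding the two errors completes the proof. ∎

Each query can be answered in the local model by $O(\log(Hm/\beta)/(\varepsilon\tau)^2)$ fresh users who add Laplace noise to their values, with total failure probability $\beta$ [KLNRS11]. Thus $\mathrm{poly}(n,\log|X|,1/\beta,1/\varepsilon)$ local users reproduce the output of the protocol to within $2\beta+4n\delta$. Conversely, a local protocol is private against all coalitions. The simulation concerns sample complexity and need not be computationally efficient.

## 6 Computational privacy requires oblivious transfer

Lemma 3.1 can fail against efficient observers. A gross failure, however, is a secure protocol for the AND of two bits: a party holding $0$ learns almost nothing, while Bob, holding $1$, learns Alice's bit. Such a protocol yields oblivious transfer.

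The difficulty is that the proof of Lemma 3.2 cannot afford even a constant-factor loss per user. We therefore merge users along a balanced binary tree, and pay for each level with a constant factor in the number of independent repetitions.

In this section the task and the parameters $n,k,s,t,\varepsilon,\delta$ are fixed. All parties and tests are probabilistic polynomial-time (PPT) algorithms that receive a security parameter $1^\kappa$.

A protocol is *computationally $(\varepsilon,\delta)$-private* if the inequalities of Definition 2.1 hold for the acceptance probability of every PPT test, up to an additive term negligible in $\kappa$ [MPRV09]. Two ensembles are *$\gamma$-indistinguishable* if the acceptance probabilities of every PPT test on them differ by at most $\gamma+o(1)$ as $\kappa\to\infty$.

**Definition 6.1 (Oblivious transfer).** Consider a two-party protocol in which a sender outputs bits $(m_0,m_1)$ and a receiver outputs bits $(\sigma,y)$. It is a *$\theta$-weak OT* on an infinite set $K\subseteq\mathbb N$ if, for every PPT $\mathcal T$ and all large $\kappa\in K$:

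1. $\Pr[y\ne m_\sigma]\le\theta$;
2. $\mathcal T$ guesses $\sigma$ from the sender's view with probability at most $1/2+\theta$;
3. $\mathcal T$ guesses $m_{1-\sigma}$ from the receiver's view with probability at most $1/2+\theta$.

It is an *OT on $K$* if these conditions hold with negligible functions in place of $\theta$. *Infinitely-often OT* means an OT on some infinite set.

**Fact 6.2** ([Wul07]). There is an absolute constant $0<\theta<1$ such that a $\theta$-weak OT on $K$ can be transformed into an OT on $K$.

This is the computational amplification theorem for semi-honest OT. Its construction and its security reduction work separately at each value of $\kappa$, so it applies to any infinite $K$. The formulation in [Wul07] also gives the guesser the bit $y\oplus m_\sigma$. By item 1, this changes the guessing probabilities by at most $\theta$, which affects only the constant.

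**Definition 6.3.** A two-party protocol with input bits $(a,b)$ is a *$\gamma$-weak AND* on $K$ if:

1. Alice's views on $(0,0)$ and $(0,1)$ are $\gamma$-indistinguishable;
2. Bob's views on $(0,0)$ and $(1,0)$ are $\gamma$-indistinguishable;
3. when $b=1$, Bob outputs a guess for $a$ that is wrong with probability at most $3\gamma$, for each $a$ and all large $\kappa\in K$.

**Lemma 6.4.** There is an absolute constant $0<\gamma<1/4$ such that a $\gamma$-weak AND on $K$ yields an OT on $K$.

*Proof.* Let $\theta$ be as in Fact 6.2. Choose $M$ with $2(3/4)^M\le\theta/2$, and let $\gamma=\theta/(6M)$. Bob is the sender and Alice is the receiver in the following protocol.

- For each $j\in[M]$, Bob draws a uniform bit $w_j$, and Alice draws uniform bits $a_{j,0},a_{j,1}$. They make two calls $(j,0)$ and $(j,1)$ to the AND protocol. In call $(j,e)$, Alice's input is $a_{j,e}$, and Bob's input is $1$ if and only if $e=w_j$.
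- Bob announces that $j$ is *kept* if his guess for $a_{j,w_j}$ is $0$.
- Alice calls a kept index *open* if exactly one of her two bits is $1$, and *closed* if both are $0$. If there is no open index or no closed index, she sends $\bot$ and both parties output fresh random bits.
- Otherwise she draws a uniform bit $\sigma$. She lets $j_\sigma$ be the first open index and $j_{1-\sigma}$ the first closed index, and sends $(j_0,j_1)$.
- Bob outputs $(w_{j_0},w_{j_1})$. Alice outputs $\sigma$ and the position $y$ of the $0$ in her pair at index $j_\sigma$.

Consider the ideal experiment in which $j$ is kept exactly when $a_{j,w_j}=0$. For large $\kappa\in K$, it differs from the real one with probability at most $3M\gamma$. In the ideal experiment, the announcements and outputs do not depend on what happens inside the calls.

*Correctness.* In the ideal experiment, each index is independently open with probability $1/4$ and closed with probability $1/4$. So Alice sends $\bot$ with probability at most $2(3/4)^M$. Otherwise $y=w_{j_\sigma}$. The real error is therefore at most $2(3/4)^M+3M\gamma\le\theta$.

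*Bob's view.* In the ideal experiment, replace his view of each call with inputs $(1,0)$ by his view of a call with inputs $(0,0)$. There are at most $M$ such calls. By a hybrid argument, any PPT guessing probability changes by at most $M\gamma+o(1)$.

After the replacement, the bits $a_{j,1-w_j}$ affect his view only through Alice's last message. Flipping all these bits exchanges the open and closed indices. Flipping $\sigma$ as well leaves her message unchanged. Hence $\sigma$ is uniform given his view.

*Alice's view.* Similarly, replace her view of each of the at most $M$ calls with inputs $(0,1)$ by her view of a call with inputs $(0,0)$. An index with $a_{j,0}=a_{j,1}=0$ is kept whatever $w_j$ is, and both its calls now have inputs $(0,0)$. So $w_{j_{1-\sigma}}$ is uniform given her view. If she sends $\bot$, Bob's outputs are uniform by definition.

In the real protocol, both guessing probabilities are thus at most $1/2+4M\gamma+o(1)$, which is below $1/2+\theta$ for large $\kappa\in K$. Apply Fact 6.2. ∎

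Fix this $\gamma$, and define the absolute constants
$$C=\lceil\gamma^{-3}\rceil,\qquad \lambda=\log_2(C/\gamma).$$
We consider $(D,p)$-planted tasks in which $D$ and $|X|$ are powers of two. Then $v$ and the samples from $U$ are simply strings of fair coins, and $P_v$, which is uniform on half of $X$, can be sampled exactly.

**Lemma 6.5.** Assume that infinitely-often OT does not exist. Let a protocol be computationally $(\varepsilon,\delta)$-private against $(s,t)$-coalitions, with $s\ge k/2$, and suppose that $(2n)^\lambda\eta\le1$. Then $\mathrm{adv}(J,z)\le\gamma+o(1)$ for every small $J$ and every $z$.

*Proof.* We may assume that $J$ is nonempty. Arrange the parties as in Section 3.

For an interval $I=\{u_i,\dots,u_j\}$, an execution with $I$ *planted* draws $v$ uniformly, gives the users of $I$ samples from $P_v$, and gives the rest of $J$ samples from $U$. The *null* execution also draws $v$, but gives all of $J$ samples from $U$.

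The *left view* of $I$ is $v$ together with the view of $L_{i-1}$. The *right view* of $I$ is $v$ together with the view of $R_j$. Say that $I$ is *$N$-hidden* if, for each of these two views, $N$ independent copies with $I$ planted are $\gamma$-indistinguishable from $N$ independent null copies. Every copy has its own $v$. An $N$-hidden interval is also $N'$-hidden for all $N'\le N$.

Let $h=\lceil\log_2n\rceil$. The assumption on $\eta$ gives
$$C^h\eta\le(2n)^{\log_2C}\,\eta\le(2n)^{-\log_2(1/\gamma)}\le\gamma .$$

*Step 1: every single user $u_i$ is $C^h$-hidden.* Let $T$ be $L_{i-1}$ or $R_i$, and fix a PPT test $\mathcal T$. Let $Y(x)$ be the view of $T$ when $u_i$ holds $x$ and the rest of $J$ samples from $U$. Define
$$G(x)=\big(\mathcal T(v,Y(x))\big)_{v\in[D]}\in\{0,1\}^D .$$
Every event in $\{0,1\}^D$ defines a PPT test on the view of $T$. The number of events and of input vectors does not depend on $\kappa$. Hence $G$ is an $(\varepsilon,\delta+o(1))$-local randomizer in the statistical sense.

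By Claim 4.3, $\mathbb E_v\,\mathrm{TV}(G(P_v),G(U))\le\eta+o(1)$. Looking at coordinate $v$ shows that $\mathcal T$ has advantage at most $\eta+o(1)$ on one copy. Both kinds of copies can be sampled efficiently, so a hybrid argument bounds the advantage on $C^h$ copies by $C^h\eta+o(1)\le\gamma+o(1)$.

*Step 2: if $I_1$ immediately precedes $I_2$ and both are $CN$-hidden, then $I=I_1\cup I_2$ is $N$-hidden.* Suppose that this fails for the right view of $I$. The case of the left view is the mirror image, with the two sides exchanged.

Then there are a PPT test on $N$ copies and an infinite set $K$ along which its acceptance probabilities converge, to $p_1$ with $I$ planted and to $p_0$ in the null case, where $|p_1-p_0|>\gamma$. By complementing the test we may assume that $p_1>p_0$.

Let $\mathcal T'$ apply this test to $C$ independent blocks of $N$ copies, and accept if more than a $(p_0+p_1)/2$ fraction of the blocks are accepted. This amounts to a fixed integer threshold, so $\mathcal T'$ is PPT. By Chebyshev's inequality, for large $\kappa\in K$ it errs in each case with probability at most $1/(C\gamma^2)\le\gamma$.

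Now cut the line between $I_1$ and $I_2$. Alice simulates the left side and Bob the right side, in $CN$ independent executions. Alice draws the values of $v$ and sends them to Bob. She plants $I_1$ in all executions if $a=1$, and in none if $a=0$. Bob does the same with $I_2$ according to $b$. When $b=1$, he guesses $a$ by applying $\mathcal T'$ to the right views of $I$, which he holds. We check the three conditions of Definition 6.3.

1. When $a=0$, Alice's view consists of $CN$ copies of the left view of $I_2$, with $I_2$ planted if $b=1$ and null otherwise. These are $\gamma$-indistinguishable.
2. When $b=0$, Bob's view consists of $CN$ copies of the right view of $I_1$, with $I_1$ planted if $a=1$ and null otherwise. These too are $\gamma$-indistinguishable.
3. On inputs $(1,1)$, all of $I$ is planted, and $\mathcal T'$ rejects with probability at most $\gamma$. On inputs $(0,1)$, only $I_2$ is planted. The right view of $I$ is also the right view of $I_2$, so $\mathcal T'$ accepts with probability within $\gamma+o(1)$ of its null acceptance probability. This is at most $3\gamma$ for large $\kappa\in K$.

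We have built a $\gamma$-weak AND on $K$. By Lemma 6.4 this contradicts our assumption, which proves Step 2.

By Steps 1 and 2 and induction on $\ell\le h$, every interval of at most $2^\ell$ users is $C^{h-\ell}$-hidden. In particular, $J$ is $1$-hidden. Its right view contains $v$ and determines the referee's output. Whether that output is valid for $v$ can be read from a fixed finite table. Thus $\mathrm{adv}(J,z)\le\gamma+o(1)$. ∎

The following theorem collects both directions for the two tasks.

**Theorem 6.6.** There is an absolute constant $\lambda$ with the following property. Consider selection with $d\ge8$, or parity learning with $c\ge5$ and $d=2^c$. Let $s\ge k/2$ and $t\ge\min\{n-1,(1/2+12\alpha)n\}$.

1. Suppose that $(2n)^\lambda\le\sqrt d/4$ and $\delta\le1/\sqrt d$. If a protocol solves the task for all large $\kappa$ and is computationally $(\varepsilon,\delta)$-private against $(s,t)$-coalitions, then infinitely-often OT exists.
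2. If an OT on $\mathbb N$ exists and $s\le k-1$, then a computationally $(\varepsilon,0)$-private protocol solves the task with the curator's number of users from Fact 2.4.

*Proof.* For item 1, let $D$ be the largest power of two that is at most $d$. By Claim 4.2, the task is $(D,p)$-planted with $p\le4\alpha$. Also $\eta\le(\sqrt2+2)/\sqrt d\le4/\sqrt d$, so $(2n)^\lambda\eta\le1$.

If infinitely-often OT did not exist, Lemma 6.5 would give $\mathrm{adv}(J,z)\le1/4$ for all large $\kappa$, simultaneously for the finitely many pairs $(J,z)$ with $J$ small. This contradicts Claim 4.4, whose proof does not use privacy.

Item 2 is standard. The users share their inputs additively among the servers, and the servers evaluate the curator's algorithm with the protocol of [GMW87]. ∎

For fixed $\alpha$ and $\varepsilon$, the curator uses $O(\log d)$ samples, which satisfies the bound on $n$ in item 1 for all large $d$. So two servers that match the curator on even one such $d$ already yield infinitely-often oblivious transfer.
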